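\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[round]{natbib}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}[proposition]{Assumption}
\newtheorem{thm}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sch}{\mathsf S_G}
\newcommand{\un}[1]{\underline{#1}}

\begin{document}
\title{Impulse control of L\'evy processes and the Schwarzian derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the discounted impulse control problem in which a L\'evy process is reset to a fixed base level in return for a reward. For smooth convex rewards of subexponential growth, threshold strategies are optimal for all L\'evy processes, base levels and fixed costs if and only if the Schwarzian derivative of the reward is non-decreasing. The sufficiency part needs only an integrability condition in place of the growth restriction, and it extends to the logistic reward. In particular, we solve the problem with power reward for arbitrary jumps, where the known solution rested on an unverified hypothesis.
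\end{abstract}

\section{Introduction}

In the stochastic Faustmann problem the state of a forest stand follows a process $X$. Each harvest earns a reward and returns the process to a base level $x_0$. One expects that it is best to harvest whenever $X$ reaches a certain threshold. For diffusions this is well understood, see \cite{W} and \cite{A}. If $X$ jumps upwards, the overshoot makes the question much harder.

\cite{CS} approached the problem for Hunt processes by writing the reward as $\E_x f(M_T)$, where $M_T$ is the maximum of $X$ up to an independent exponential time. Their main result, Theorem 3.9, gives an optimal threshold under two hypotheses (we use the numbering of the arXiv version). Assumption 3.3 concerns the existence and shape of $f$. Assumption 3.7 states that the candidate value function dominates the value of an immediate intervention below the threshold, and it involves both the law of $M_T$ and the unknown threshold. They verify it when $f$ stays below its threshold value, when $M_T$ has a non-increasing density, and for processes without positive jumps. For a general L\'evy process even their solution for the reward $x^m$, Proposition 4.4, is conditional on Assumption 3.7.

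For optimal stopping the corresponding question has been settled. Extending the results of \cite{NS} on powers, \cite{LY} proved that increasing log-concave rewards give one-sided solutions for all L\'evy processes. A converse is due to \cite{HLY}. See also \cite{CI} and \cite{LZ}. This does not settle the control problem, because the stopping problem attached to it has reward $x^m+C$ with $C>0$, which is not log-concave when $m>1$. Other work on general L\'evy processes treats $(s,S)$ strategies under the long-term average criterion \citep{CSo} and singular control (\citealp{NY}; \citealp{MMO}).

The aim of this paper is to find the condition that takes the place of log-concavity. Let a harvest at $x$ pay $G(x)-G(x_0)-K$, and let
\[
\Sch=\frac{G'''}{G'}-\frac32\Big(\frac{G''}{G'}\Big)^2
\]
be the Schwarzian derivative of $G$. Suppose that $G$ is convex and $\Sch$ is non-decreasing, or that $G$ is logistic. Theorem \ref{thm:main} then solves the problem for every L\'evy process that satisfies the natural integrability condition. Neither of the two hypotheses above has to be imposed. This covers $x^m$ for all real $m\ge1$, as well as $e^{bx}$ and $(e^x-1)^m$. Theorem \ref{thm:sharp} shows that the condition on $\Sch$ is also necessary for convex rewards of subexponential growth. For instance, threshold strategies can fail for $G(x)=x+x^3$. It also follows that Assumption 3.7 cannot simply be deleted from the theorem of Christensen and Salminen.

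The candidate value function and the verification scheme are those of \cite{CS}. The construction of $f$ from the ladder height generator follows \cite{CSo}. The new step is Proposition \ref{prop:key}. Its proof combines a change of the jump measure and Jensen's inequality, as in the usual lower bounds of large deviation theory, with the subadditivity of renewal functions. It depends on spatial homogeneity, so we make no claim about general Hunt processes.

The paper is organized as follows. Section \ref{sec:prel} introduces the representing function and the control problem. We prove the key inequality in Subsection \ref{subsec:key}, solve the problem in Subsection \ref{subsec:sol}, and establish necessity in Subsection \ref{subsec:nec}. Section \ref{sec:ex} contains examples.

\section{Preliminaries}\label{sec:prel}

\subsection{L\'evy processes and expected suprema}

Let $X$ be a L\'evy process such that $-X$ is not a subordinator. We write $\Pro_x$ for its law when started at $x$, and $\Pro=\Pro_0$. Let $r>0$, let $T$ be an independent exponential time with rate $r$, and let $M$ denote $\sup_{t\le T}X_t$ under $\Pro$. Then $\Pro(M>0)>0$, and $\Pro(M<s)>0$ for every $s>0$.

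By the Wiener--Hopf factorization \citep[Chapter VI]{B}, there is a non-zero subordinator $H$, with drift $d\ge0$ and L\'evy measure $\Pi$, such that
\begin{equation}\label{eq:WH}
\Pro(M\in dy)=\int_0^\infty e^{-t}\,\Pro(H_t\in dy)\,dt .
\end{equation}
Indeed, $\E e^{-uM}=\kappa(r,0)/\kappa(r,u)$, where $\kappa$ is the Laplace exponent of the ascending ladder process, and $H$ has Laplace exponent $\kappa(r,\cdot)/\kappa(r,0)-1$. For compound Poisson $X$, \eqref{eq:WH} says that $M$ is a geometric sum of ladder heights. We put
\[
Lu(x)=d\,u'(x)+\int_{(0,\infty)}\big(u(x+z)-u(x)\big)\,\Pi(dz).
\]

Throughout, $G\in C^1[0,\infty)\cap C^3(0,\infty)$ satisfies $G'>0$ on $(0,\infty)$. We write
\[
\rho=G',\qquad \ell=\log\rho,\qquad F=G'\circ G^{-1},
\]
so that
\begin{equation}\label{eq:F}
\ell'=F'\circ G,\qquad \Sch=\ell''-\tfrac12(\ell')^2=\big(FF''-\tfrac12(F')^2\big)\circ G .
\end{equation}
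We only consider $X$ and $r$ for which
\begin{equation}\label{eq:int}\tag{I}
\E\,G(x+M)<\infty\quad\text{for all }x\ge0 .
\end{equation}

\begin{lemma}\label{lem:f}
\begin{enumerate}[(i)]
\item The function $f:=G-LG$ is finite and continuous on $[0,\infty)$, and $G(x)=\E f(x+M)$ for all $x\ge0$.
\item If $\rho$ is log-concave, then $f\in C^1(0,\infty)$ and $f'=\rho-L\rho$. Moreover, there is $\un x\in[0,\infty)$ such that $f$ is non-increasing on $[0,\un x]$ and strictly increasing on $[\un x,\infty)$, and $f(\infty)=G(\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $G$ and $H$ are non-decreasing, the compensation formula gives $\E G(x+H_t)=G(x)+\int_0^t\E\,LG(x+H_s)\,ds$, where both sides may be infinite. By \eqref{eq:WH},
\[
\E G(x+M)=G(x)+\E\,LG(x+M).
\]
Hence \eqref{eq:int} shows that $LG(x_1)<\infty$ for arbitrarily large $x_1$. For $x\le x_1$, the increment $G(x+z)-G(x)$ is at most $z\max_{[0,x_1+1]}\rho$ if $z\le1$, and at most $G(x_1+z)-G(0)$ if $z>1$. Dominated convergence proves (i).

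(ii) The function
\begin{equation}\label{eq:j}
j(x):=\frac{L\rho(x)}{\rho(x)}=d\,\ell'(x)+\int\big(e^{\ell(x+z)-\ell(x)}-1\big)\Pi(dz),\qquad x>0,
\end{equation}
takes values in $(-\infty,\infty]$ and is non-increasing. By Fubini's theorem, $LG(x')-LG(x)=\int_x^{x'}\rho j$. So $j$ is finite, and it is continuous by dominated convergence. Thus $f'=\rho(1-j)$. If $j\ge1$ everywhere, then $f$, and by (i) also $G$, would be non-increasing. Therefore $\un x:=\inf\{x>0:j(x)<1\}$ is finite, and it has the stated property. Letting $x\to\infty$ in $G(x)=\E f(x+M)$ gives $f(\infty)=G(\infty)$.
\end{proof}

We use two known facts, see \citet[Lemmas 2.1 and 2.2]{CS} and \cite{CST}. First, if $h:\R\to[0,\infty)$ is continuous and non-decreasing, then $x\mapsto\E h(x+M)$ is $r$-excessive for $X$. Second, let $\tau_y=\inf\{t\ge0:X_t\ge y\}$ with $y\ge0$. Then for all $x,C\in\R$
\begin{equation}\label{eq:passage}
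\E_x\big[e^{-r\tau_y}(G(X_{\tau_y})+C)\big]=\E\big[f(x+M)+C;\ x+M\ge y\big].
\end{equation}
Discounted terms are always taken to be zero at infinite times.

\subsection{The impulse control problem}

Fix a base level $x_0\ge0$ and a cost $K\ge0$, and let $g(x)=G(x)-G(x_0)-K$. A \emph{strategy} is a sequence of stopping times $\sigma_1\le\sigma_2\le\dots$ tending to infinity, at each of which the process is restarted at $x_0$. The states just before the interventions are $Z_1=X_{\sigma_1}$ and $Z_n=x_0+X_{\sigma_n}-X_{\sigma_{n-1}}$ for $n\ge2$. We require $Z_n>x_0$ on $\{\sigma_n<\infty\}$. The value function is
\[
v(x)=\sup_{(\sigma_n)}\ \limsup_{N\to\infty}\ \E_x\sum_{n=1}^Ne^{-r\sigma_n}g(Z_n),\qquad x\in\R .
\]
The upper limit equals the expected total reward whenever the latter is defined. For $x_0=0$ this is the problem of \cite{CS}, with $K=-g(0)$. The following lemma is their Theorem 2.3(i).

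\begin{lemma}\label{lem:ver}
If $w:\R\to[0,\infty)$ is $r$-excessive and $w(x)\ge g(x)+w(x_0)$ for all $x>x_0$, then $v\le w$.
\end{lemma}

\begin{proof}
By optional sampling, $\E_xe^{-r\sigma_1}w(Z_1)\le w(x)$, and $\E_xe^{-r\sigma_n}w(Z_n)\le w(x_0)\E_xe^{-r\sigma_{n-1}}$ for $n\ge2$. Insert $g(Z_n)\le w(Z_n)-w(x_0)$ and sum over $n\le N$.
\end{proof}

For $y>x_0$, the \emph{threshold strategy with level $y$} intervenes whenever the controlled process is at or above $y$. Its value $v_y$ is finite because $\E_{x_0}e^{-r\tau_y}<1$, and it satisfies $v_y(x)=\E_xe^{-r\tau_y}(g(X_{\tau_y})+v_y(x_0))$. Put $C_y=v_y(x_0)-G(x_0)-K$. By \eqref{eq:passage},
\begin{equation}\label{eq:vy}
v_y(x)=\E\big[f(x+M)+C_y;\ x+M\ge y\big].
\end{equation}
Taking $x=x_0$ and using Lemma \ref{lem:f}(i), we find
\begin{equation}\label{eq:Cy}
C_y=-\frac{K+\E[f(x_0+M);\ x_0+M<y]}{\Pro(x_0+M<y)} .
\end{equation}

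\section{Main results}

\begin{assumption}\label{ass}
One of the following holds:
\begin{enumerate}[(a)]
\item $G$ is convex and $\Sch$ is non-decreasing on $(0,\infty)$;
\item $G(x)=1/(1+e^{\alpha-x})$ for some $\alpha\in\R$.
\end{enumerate}
\end{assumption}

General logistic curves reduce to (b) by rescaling $X$ and $K$.

\subsection{An inequality for the supremum}\label{subsec:key}

\begin{lemma}\label{lem:shape}
Under Assumption \ref{ass}, $\ell'$ is non-increasing, and it is bounded on $[x,\infty)$ for each $x>0$. In case (a), $F'$ is convex and non-increasing.
\end{lemma}

\begin{proof}
In case (b), $\ell'=1-2G$. In case (a), let $s=\Sch\circ G^{-1}$. By \eqref{eq:F}, $F''=(s+\frac12(F')^2)/F$ is locally of bounded variation, and the product rule gives $dF''=ds/F\ge0$. So $F'$ is convex. If $F''$ were positive somewhere, $F$ would grow at least quadratically. This contradicts $\int^\infty du/F(u)=G^{-1}(\infty)=\infty$. Hence $F'$ and $\ell'$ are non-increasing. Finally, $\ell'\ge0$ by the convexity of $G$.
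\end{proof}

The next lemma uses only the subadditivity of renewal functions. Related inequalities of Hermite--Hadamard type for subadditive functions are known, see \cite{Go} and the references there.

\begin{lemma}\label{lem:U}
Let $U$ be the potential measure of a non-zero subordinator, write $U(s)=U([0,s])$, and let $b>0$. Let $Y$ have law $U(dy)/U(b)$ on $[0,b]$, and let $w\in C^1[0,b]$ be non-increasing. Then
\begin{enumerate}[(i)]
\item $\E w(Y)\ge\E w(b-Y)$;
\item if $w$ is also convex, $\E w(Y)\ge\frac1b\int_0^bw(y)\,dy$.
\end{enumerate}
\end{lemma}

\begin{proof}
The strong Markov property at the first entrance into $[t,\infty)$ gives $U([t,t+s])\le U(s)$. With $t=b-s$ we get $\Pro(b-Y\le s)\le\Pro(Y\le s)$, which proves (i).

In (ii), $w$ is a constant plus a positive mixture of the functions $(t-y)^+$, $0<t\le b$. Since $\E(t-Y)^+=\int_0^tU(s)\,ds/U(b)$, we must show that
\[
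I(t):=\int_0^tV(s)\,ds\ge0\quad\text{on }[0,b],\qquad\text{where }V(s):=U(s)-\frac sb\,U(b).
\]
We have $V(t+s)\le V(t-)+V(s)$ and $V(s)+V(b-s)\ge0$. The latter gives $I(b)\ge0$. Suppose that $I$ has a negative minimum at $t$. Then $0<t<b$, and the left derivative $V(t-)$ is non-positive. For $0\le s\le b-t$ it follows that
\[
0\le I(t+s)-I(t)\le sV(t-)+I(s)\le I(s).
\]
Thus $I\ge0$ on $[0,b-t]$, so that $t>b-t$. But then $I(t)=I(b-t)+\int_{b-t}^tV\ge0$, because $[b-t,t]$ is symmetric about $b/2$. This is a contradiction.
\end{proof}

For fixed $x>0$ and $b>0$, and for $z\ge0$ and $y\in[0,b]$, define
\[
D(z)=\log\frac{G(x+b+z)-G(x+z)}{G(x+b)-G(x)},\qquad m_z(y)=\ell(x+y+z)-\ell(x+y).
\]

\begin{lemma}\label{lem:B}
Let Assumption \ref{ass} hold and let $Y$ be as in Lemma \ref{lem:U}. There is $\beta\ge0$ such that
\[
B(z):=\E m_z(Y)-D(z)\ge\beta\big(1-e^{-D(z)}\big)\qquad\text{for all }z\ge0 .
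\]
\end{lemma}

\begin{proof}
\emph{Case (a).} Fix $z$, let $u_0=G(x+z)$ and $u_1=G(x+z+b)$, and put
\[
w(y)=F'\big(u_0+(u_1-u_0)y/b\big).
\]
By Lemma \ref{lem:shape}, $w$ is convex and non-increasing. Since $G$ lies below its chords and $F'$ is non-increasing, $\ell'(x+z+y)\ge w(y)$. Lemma \ref{lem:U}(ii) gives
\[
\E\ell'(x+z+Y)\ge\frac1b\int_0^bw(y)\,dy=\frac{F(u_1)-F(u_0)}{u_1-u_0}=D'(z).
\]
So $B'\ge0$. As $B(0)=0$, we may take $\beta=0$.

\emph{Case (b).} Let $A_z=\cosh(x+z+b/2-\alpha)$ and $c_y=\cosh(y-b/2)$. Then
\begin{gather*}
\sqrt{\rho(x+z+y)\rho(x+z+b-y)}=\frac1{2(A_z+c_y)},\\
G(x+z+b)-G(x+z)=\frac{\sinh(b/2)}{A_z+c_0}.
\end{gather*}
Put $\xi=1-e^{-D(z)}=(A_0-A_z)/(A_0+c_0)<1$ and $\eta_y=(A_0+c_0)/(A_0+c_y)\ge1$. Using $\log t\ge1-1/t$, we obtain
\[
\frac{m_z(y)+m_z(b-y)}2-D(z)=\log\frac{1-\xi}{1-\eta_y\xi}\ge\frac{(\eta_y-1)\xi}{1-\xi}\ge(\eta_y-1)\xi .
\]
Since $m_z$ is non-increasing, Lemma \ref{lem:U}(i) gives the claim with $\beta=\E\eta_Y-1$.
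\end{proof}

\begin{proposition}\label{prop:key}
Let Assumption \ref{ass} and \eqref{eq:int} hold. If $x>0$, $b>0$ and $f(x+b)\le f(x)$, then
\[
\E\big[f'(x+M);\ M\le b\big]\le0 .
\]
\end{proposition}

\begin{proof}
Let $\sigma=\inf\{t:H_t>b\}$. By \eqref{eq:j} and Lemma \ref{lem:shape}, $\int|\rho(y+z)-\rho(y)|\,\Pi(dz)$ is bounded for $y\in[x,x+b]$. So Dynkin's formula applies, and together with \eqref{eq:WH} it gives
\[
\E\big[f'(x+M);\ M\le b\big]=\E\int_0^\sigma e^{-t}(\rho-L\rho)(x+H_t)\,dt=\rho(x)-\E\big[e^{-\sigma}\rho(x+H_\sigma)\big].
\]
We must show that the last expectation is at least $\rho(x)$.

Dividing $f(x+b)-f(x)\le0$ by $G(x+b)-G(x)$, we can write the hypothesis as
\begin{equation}\label{eq:hyp}
d\,D'(0)+\int\big(e^{D(z)}-1\big)\Pi(dz)\ge1 ,
\end{equation}
where the integral converges absolutely by Lemma \ref{lem:f}(i). Let $\Q$ be the law under which $H$ is a subordinator with drift $d$ and L\'evy measure $e^{D(z)}\Pi(dz)$. Write $J_s=H_s-H_{s-}$. Up to time $t$, the laws $\Q$ and $\Pro$ are equivalent, with density
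\[
\frac{d\Q}{d\Pro}=\exp\Big(\sum_{s\le t}D(J_s)-t\int(e^D-1)\,d\Pi\Big),
\]
see \citet[Section 33]{Sa}. The time $\sigma$ has finite mean under both laws. Changing the measure at $\sigma$ and using \eqref{eq:hyp}, we get
\begin{equation}\label{eq:Z}
\E\big[e^{-\sigma}\rho(x+H_\sigma)\big]\ge\rho(x)\,\E^\Q e^W,
\end{equation}
where
\begin{align*}
W&=\ell(x+H_\sigma)-\ell(x)-d\,D'(0)\sigma-\sum_{s\le\sigma}D(J_s)\\
&=d\int_0^\sigma\big(\ell'(x+H_s)-D'(0)\big)ds+\sum_{s\le\sigma}\big(m_{J_s}(H_{s-})-D(J_s)\big).
\end{align*}

Now $e^{D(z)}$ is the average of $e^{m_z(y)}$ over $y\in[0,b]$ with weight $\rho(x+y)$. Hence, for $y\in[0,b]$,
\[
|m_z(y)-D(z)|\le m_z(0)-m_z(b)\le2(z\wedge b)\sup_{[x,\infty)}|\ell'| .
\]
So $W$ is $\Q$-integrable and the compensation formula applies. Let $U$ be the potential measure of $H$ \emph{under $\Q$}, and let $Y$, $B$ and $\beta$ be as in Lemma \ref{lem:B} for this $U$. Then
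\[
\E^\Q W=U(b)\Big(d\,B'(0)+\int B(z)e^{D(z)}\Pi(dz)\Big).
\]
Both sides of the inequality in Lemma \ref{lem:B} vanish at $z=0$, so $B'(0)\ge\beta D'(0)$. Therefore, by \eqref{eq:hyp} once more,
\[
\E^\Q W\ge\beta\,U(b)\Big(d\,D'(0)+\int(e^D-1)\,d\Pi\Big)\ge0 .
\]
Jensen's inequality gives $\E^\Q e^W\ge1$, and \eqref{eq:Z} completes the proof.
\end{proof}

\subsection{Solution of the problem}\label{subsec:sol}

\begin{thm}\label{thm:main}
Let Assumption \ref{ass} and \eqref{eq:int} hold, and let $x_0\ge0$ and $0\le K<G(\infty)-G(x_0)$. There is a unique $x^*\ge x_0\vee\un x$ such that
\begin{equation}\label{eq:star}
\E\big[f(x^*)-f(x_0+M);\ x_0+M<x^*\big]=K,
\end{equation}
and the value function is
\[
v(x)=\E\big[f(x+M)-f(x^*);\ x+M\ge x^*\big],\qquad x\in\R .
\]
If $K>0$ or $\un x>x_0$, then $x^*>x_0$, and the threshold strategy with level $x^*$ is optimal for every starting point. Otherwise $x^*=x_0$, and $v_y(x)\to v(x)$ as $y\downarrow x_0$.
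\end{thm}

The upper bound on $K$ is void in case (a). In case (b), if it fails, then $g\le0$ and it is optimal never to intervene.

\begin{proof}
By Lemma \ref{lem:shape}, Lemma \ref{lem:f}(ii) applies. The left-hand side of \eqref{eq:star}, with $y$ in place of $x^*$, equals
\begin{equation}\label{eq:psi}
\int_{x_0}^yf'(s)\,\Pro(x_0+M<s)\,ds .
\end{equation}
This is non-positive at $y=x_0\vee\un x$, and it is continuous and strictly increasing from there on. Its limit at infinity is $f(\infty)-\E f(x_0+M)=G(\infty)-G(x_0)>K$. Hence $x^*$ exists and is unique, and $x^*=x_0$ exactly when $K=0$ and $\un x\le x_0$.

Let $w(x)$ denote the claimed value. Since $f$ increases on $[x^*,\infty)$, the function $w$ is non-negative and $r$-excessive. For $x\ge0$, Lemma \ref{lem:f}(i) gives
\[
w(x)=G(x)-f(x^*)+\varphi(x),\qquad\varphi(x):=\E\big[f(x^*)-f((x+M)\wedge x^*)\big].
\]
By \eqref{eq:star}, $\varphi(x_0)=K$. Hence $w(x)-g(x)-w(x_0)=\varphi(x)$. We claim that $\varphi\ge0$ on $(x_0,\infty)$.

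For $x\ge x^*$ we have $\varphi(x)=0$. If $x_0<x<x^*$ and $f(x)\le f(x^*)$, then $f\le f(x^*)$ on $[x,x^*]$ by Lemma \ref{lem:f}(ii), and so $\varphi(x)\ge0$. Finally, let $x_0<x<x^*$ and $f(x)>f(x^*)$. Then $x<\un x$, so $f(s)>f(x^*)$ for all $s\in(x_0,x)$. Applying Proposition \ref{prop:key} at each such $s$, with $b=x^*-s$, we obtain
\[
\varphi(x)=K-\int_{x_0}^x\E\big[f'(s+M);\ M\le x^*-s\big]\,ds\ge K\ge0 .
\]
This proves the claim, and Lemma \ref{lem:ver} yields $v\le w$.

If $x^*>x_0$, then \eqref{eq:Cy} and \eqref{eq:star} give $C_{x^*}=-f(x^*)$. So $v_{x^*}=w$ by \eqref{eq:vy}. If $x^*=x_0$, then $K=0$, and $C_y\to-f(x_0)$ as $y\downarrow x_0$ by the continuity of $f$. Thus $v_y\to w$ by \eqref{eq:vy}. In both cases $v\ge w$.
\end{proof}

\subsection{On Assumption \ref{ass}}\label{subsec:nec}

\begin{thm}\label{thm:sharp}
Let $G$ be convex. Suppose that $G'(x)/G(x)\to0$ as $x\to\infty$, or that $G'$ is log-concave. Then the following are equivalent.
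\begin{enumerate}[(i)]
\item $\Sch$ is non-decreasing on $(0,\infty)$.
\item For all $X$ and $r$ satisfying \eqref{eq:int}, all $x_0\ge0$ and all $K>0$, some threshold strategy is optimal for every starting point.
\item Statement (ii) holds when $X$ is restricted to the drift $X_t=t$ and to positive multiples of Poisson processes.
\end{enumerate}
\end{thm}

The proof uses the following obstruction. For a constant $C$, put
\[
\Phi(x,y)=-\E\big[f(x+M)+C;\ x+M<y\big].
\]

\begin{lemma}\label{lem:obs}
Let \eqref{eq:int} hold. Suppose that $C$ and $0\le x_0<x_1<x_2$ are such that
\begin{enumerate}[(1)]
\item $\Phi(x_0,\cdot)$ attains a positive maximum $K$ on $(x_0,\infty)$;
\item $f(x_2)+C<0$;
\item $\Phi(x_1,y)<0$ for all $y>x_2$.
\end{enumerate}
Then, for this $x_0$ and $K$, no threshold strategy is optimal for every starting point.
\end{lemma}

\begin{proof}
By \eqref{eq:Cy}, $C_y-C=(\Phi(x_0,y)-K)/\Pro(x_0+M<y)$. Hence $\max_yC_y=C$. Suppose that the level $y$ is optimal for every starting point. Then $C_y=C$, and $v(x)=G(x)+C+\Phi(x,y)$ for $x\ge0$ by \eqref{eq:vy}. Using a level $y'>x_0$ for the first intervention and $y$ afterwards yields $G(x)+C+\Phi(x,y')$, by \eqref{eq:passage}. Thus $\Phi(x,y)\ge\Phi(x,y')$.

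By (2), $\Phi(x_2,y')>0$ for $y'$ slightly above $x_2$. So $\Phi(x_2,y)>0$, which forces $y>x_2$. Taking $x=y'=x_1$ now gives $\Phi(x_1,y)\ge0$, contrary to (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Theorem \ref{thm:main} shows that (i) implies (ii), and (ii) clearly implies (iii). Assume (iii).

\emph{Step 1: $\rho$ is log-concave.} We may assume that $G'/G\to0$, that is, $F(u)/u\to0$. Suppose that $F$ is not concave. Then there are $u_0<u_1<u_2$ such that $F(u_1)$ lies strictly below the chord over $[u_0,u_2]$. Since $F$ is non-decreasing, $F(u_2)>F(u_1)$. For $\theta>0$ let
\[
A_-(\theta)=\max_{u_0\le u\le u_1}\big(F(u)-\theta u\big),\qquad A_+(\theta)=\max_{u\ge u_1}\big(F(u)-\theta u\big).
\]
These functions are continuous. We have $A_+>A_-$ for small $\theta$ and $A_+<A_-$ for large $\theta$. Choose $\theta$ with $A_-(\theta)=A_+(\theta)=:A$. Then $F(u)\le A+\theta u$ on $[u_0,\infty)$, and the chord condition makes the inequality strict at $u_1$. Hence there are $x_0<x_1<x_2$ with $G(x_1)=u_1$, such that equality holds at $G(x_0)$ and $G(x_2)$.

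Take $X_t=t$ and $r=\theta$. Then $M$ is exponential with rate $\theta$, \eqref{eq:int} holds, and $f=G-G'/\theta$. The function $f+A/\theta$ is non-negative on $[x_0,\infty)$, vanishes at $x_0$ and $x_2$, is positive at $x_1$, and tends to infinity. Let $C=A/\theta-\delta$ with $\delta>0$. Conditions (1) and (2) of Lemma \ref{lem:obs} hold. For $y>x_2$,
\[
\Phi(x_1,y)\le\delta-\E\big[f(x_1+M)+A/\theta;\ x_1+M<x_2\big],
\]
which is negative if $\delta$ is small. This contradicts (iii). So $F$ is concave, and $\rho$ is log-concave by \eqref{eq:F}.

\emph{Step 2: for all $x>0$ and $h>0$,}
\begin{equation}\label{eq:cross}
p^2\rho(x+2h)\ge\rho(x),\qquad\text{where }p=\frac{G(x+h)-G(x)}{G(x+2h)-G(x+h)} .
\end{equation}
Suppose that this fails. Then $p<1$, since $\rho$ is non-decreasing. Let $X$ be $h$ times a Poisson process with rate $\lambda$, where $\lambda/(\lambda+r)=p$. Then $\Pro(M=nh)=(1-p)p^n$, and
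\[
f(u)=\frac{G(u)-pG(u+h)}{1-p},\qquad f'(u)=\frac{\rho(u)}{1-p}\Big(1-p\,\frac{\rho(u+h)}{\rho(u)}\Big).
\]
The last factor is non-decreasing by Step 1. The choice of $p$ and the failure of \eqref{eq:cross} give
\[
f(x)=f(x+h),\qquad f'(x)+pf'(x+h)>0 .
\]
It follows that $f'(x)<0<f'(x+h)$. So $f<f(x)$ on $(x,x+h)$, and $f$ increases to infinity on $[x+h,\infty)$. Moreover, $p\rho(x+2h)<\rho(x+h)$, so \eqref{eq:int} holds by log-concavity and the ratio test.

Choose $x_0>0$ slightly below $x$ such that $f(x_0)+pf(x_0+h)<(1+p)f(x)$. Let $x_1=x$, $x_2=x+h/2$ and $C=\delta-f(x)$. For small $\delta>0$ we have $\Phi(x_0,x_0+3h/2)>0$ and $f(x_2)+C<0$. As $\Phi(x_0,\cdot)$ is an eventually non-increasing step function, conditions (1) and (2) of Lemma \ref{lem:obs} hold. Condition (3) holds because $f(x+nh)+C\ge\delta$ for all $n\ge0$. This contradicts (iii).

\emph{Step 3.} Taylor's formula gives the classical expansion
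\[
\gamma_h(x):=\frac{h^2\rho(x)\rho(x+h)}{(G(x+h)-G(x))^2}=1+\frac{h^2}6\,\Sch(x)+o(h^2),\qquad h\downarrow0 .
\]
Inequality \eqref{eq:cross} says that $\gamma_h(x)\le\gamma_h(x+h)$. For $0<x<x'$ and $h=(x'-x)/n$, iteration gives $\gamma_h(x)\le\gamma_h(x')$. Letting $n\to\infty$, we obtain $\Sch(x)\le\Sch(x')$.
\end{proof}

\begin{remark}
The logistic reward has constant Schwarzian derivative and is not convex when $\alpha>0$. We do not know whether Theorem \ref{thm:main} extends to all $G$ with log-concave derivative and non-decreasing $\Sch$.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{Power reward}

Let $G(x)=x^m$ with real $m>1$, and let $x_0=0$. Then $\Sch(x)=(1-m^2)/(2x^2)$ is increasing. In \eqref{eq:j},
\[
j(x)=\frac{d(m-1)}x+\int\big((1+z/x)^{m-1}-1\big)\Pi(dz)\to\infty\qquad\text{as }x\downarrow0,
\]
so $\un x>0$. Theorem \ref{thm:main} gives the following.

\begin{proposition}
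Let $m>1$, $K\ge0$ and $\E M^m<\infty$. For the reward $g(x)=x^m-K$ and base level $0$, the threshold strategy with level $x^*>0$ given by \eqref{eq:star} is optimal for every starting point.
\end{proposition}

For integer $m$, $f$ is the $m$-th Appell polynomial of $M$. With $K=0$ we obtain Proposition 4.4 of \cite{CS} without its additional hypothesis, and without any moment condition on the negative jumps. The law of $M$ may, for example, be concentrated on a lattice.

For $m=2$ we have $f'(s)=2(s-\E M)$. By \eqref{eq:psi}, $x^*$ is the unique solution in $(\E M,\infty)$ of
\[
2\int_0^{x^*}(s-\E M)\,\Pro(M<s)\,ds=K .
\]
If $M$ is exponential with rate $\theta$ and $K=0$, this reads $\theta x^*=2(1-e^{-\theta x^*})$. Thus $\theta x^*\approx1.59$, in agreement with the spectrally negative case in \cite{CS}.

\subsection{Other convex rewards}

By \eqref{eq:F}, Assumption \ref{ass}(a) holds whenever $\ell'=G''/G'$ is non-negative, non-increasing and convex. This applies to $x$, to $e^{bx}$ with $b>0$, and to $(1+x)\log(1+x)$. It also applies to $G(x)=(e^x-1)^m$ with $m\ge1$, for which $\ell'(x)=1+(m-1)/(1-e^{-x})$. The last example is a power reward on the amount harvested from a geometric L\'evy process that is reset to $1$.

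\subsection{Rewards for which thresholds fail}

For $G(x)=x+x^3$, the function $\Sch(x)=6(1-6x^2)/(1+3x^2)^2$ decreases near $0$. By Theorem \ref{thm:sharp}, threshold strategies fail for some process, base level and cost, although they never fail for $x$ or for $x^3$ when $K>0$.

Finally, let $G(x)=\operatorname{arsinh}(e^{x-1})$ and $s=1/(1+e^{2-2x})$. Then $\ell'=1-s$, so $G$ is convex and $G'$ is log-concave. By Lemma \ref{lem:f}, Assumption 3.3 of \cite{CS} holds, after shifting $x_0$ to $0$, for every L\'evy process satisfying \eqref{eq:int}, every base level and every $K>0$. However,
\[
\Sch=-\tfrac12(1-s)(1+3s)
\]
decreases as long as $s<1/3$, that is, for $x<1-\frac12\log2$. Step 2 in the proof of Theorem \ref{thm:sharp} therefore provides a multiple of a Poisson process, a base level and a cost for which no threshold strategy is optimal for every starting point. So their Theorem 3.9 becomes false if Assumption 3.7 is dropped with nothing in its place.

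\end{document}
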